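\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\hat{\mathbb{C}}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Crit}{Crit}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[A short proof that Misiurewicz maps are rare]
{A short proof that rational Misiurewicz maps are rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Aspenberg's theorem that the Misiurewicz maps form a Lebesgue null set among the rational maps of degree $d\geq 2$. It uses no distortion estimates, holomorphic motions or quasiconformal maps, and it applies to semi-hyperbolic maps as well.
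\end{abstract}

\maketitle

\section*{Introduction}

Interval maps whose critical orbits stay away from the critical set were studied by M.~Misiurewicz \cite{Mis} in 1981. D.~Sands \cite{Sa} proved that they occupy a null set in the real quadratic family, and J.~Rivera-Letelier \cite{RL} obtained the analogous result for the complex polynomials $z^d+c$. For rational maps the theorem is due to M.~Aspenberg \cite{A1,A2}. It was extended to semi-hyperbolic maps by Aspenberg and J.~Graczyk \cite{AG} in degree two, and by Aspenberg \cite{A3} in all degrees. The purpose of this paper is to give a simpler proof.

Several definitions of a complex Misiurewicz map are in use. We take the wide one of \cite{A2}, which permits attracting cycles. Let $\Rat_d$ be the space of rational maps of degree $d\geq2$. It is a connected complex manifold of dimension $2d+1$, and its null sets are defined by Lebesgue measure in charts. We write $\Crit(f)$ for the critical set of $f$, $J(f)$ for its Julia set and $\omega(z)$ for the set of limit points of the orbit of $z$.

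\begin{Def}
Let $f\in\Rat_d$ be non-hyperbolic and without parabolic cycles. It is a \emph{Misiurewicz map} if $\omega(c)\cap \Crit(f)=\emptyset$ for all $c\in \Crit(f)\cap J(f)$. It is \emph{semi-hyperbolic} if merely $c\notin\omega(c)$ for all such $c$.
\end{Def}

\begin{Main}[Aspenberg]\label{A}
For every $d\geq2$, the Misiurewicz maps form a set of Lebesgue measure zero in $\Rat_d$. So does the larger class of semi-hyperbolic maps.
\end{Main}

Apart from textbook facts, the only result we quote is Ma\~n\'e's theorem on expanding sets, which is also the starting point of \cite{A1,A2,A3}.

\subsection{Generic maps}
Call $f\in\Rat_d$ \emph{generic} if its critical points are simple and
\[
f^n(\Crit(f))\cap \Crit(f)=\emptyset\qquad\text{for all } n\geq1 .
\]
Almost every map is generic. Indeed, each of these countably many conditions fails only where a polynomial in the coefficients of $f$ vanishes, namely a discriminant or a resultant. Two examples show that none of these polynomials is identically zero. The map $(z^d+z)/(z^{d-1}-1)$ has $2d-2$ distinct critical points, the roots of $z^{2d-2}-2(d-1)z^{d-1}-1$. The map $(z^d+2)/(z^d+1)$ has critical set $\{0,\infty\}$ and sends $[0,\infty]$ into $[1,2]$.

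\subsection{Reduction to a density statement}
A \emph{marked chart} is an open set $V\subset\C^{2d+1}$ together with a biholomorphism $a\mapsto f_a$ from $V$ onto an open subset of $\Rat_d$ and a holomorphic choice $c(a)$ of a critical point of $f_a$. For a non-empty open set $U\subset\Chat$ put
\[
E(V,U)=\{a\in V: f_a^n(c(a))\notin U \text{ for all } n\geq 1\}.
\]
This set is closed in $V$.

\begin{Main}\label{B}
Every generic semi-hyperbolic map $f$ has a critical point $c$ whose orbit is not dense in $\Chat$ and which has the following property. If $(f,c)=(f_{a_0},c(a_0))$ in a marked chart $V$, then $a_0$ is not a Lebesgue density point of any of the sets $E(V,U)$.
\end{Main}

\begin{proof}[Proof that Theorem \ref{B} implies Theorem \ref{A}]
Simple critical points move holomorphically, so countably many marked charts $V$ suffice to represent all pairs $(f,c)$ with $f$ generic and $c\in\Crit(f)$. Let $U$ run through a countable base of $\Chat$. By Theorem~\ref{B}, every generic semi-hyperbolic map lies in one of the countably many sets $E(V,U)$ without being a density point of it. By Lebesgue's density theorem such maps form a null set. The non-generic maps also form a null set.
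\end{proof}

The use of density points comes from \cite{Sa,A1,A2}. In \cite{A2} the parameter space is cut into special one-dimensional families, and transversality in each of them is deduced from quasiconformal rigidity. Parameter disks are then followed to a large scale by means of a holomorphic motion and a series of distortion estimates. The argument in \cite{A3} quotes a transversality theorem of G.~Levin \cite{L2}, and still relies on the holomorphic motion and the distortion estimates. We work in the full space $\Rat_d$, so the auxiliary theorem of \cite{A2} on one-dimensional families is neither used nor reproved.

The main simplification is Lemma~\ref{density}, which replaces the whole passage to the large scale by an induction on the Schwarz lemma. We have not found this argument in the literature. Its closest relative is a result of Levin, F.~Przytycki and W.~Shen \cite{LPS} in the dynamical plane, proved by a different method: a point with positive upper Lyapunov exponent is not a density point of a nowhere dense Julia set.

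The transversality statement, Proposition~\ref{trans}, is known. It follows from \cite[Theorem~1]{L2}; see also \cite{vS,Av,Mak,As}. We prove it in full. The comparison of parameter and space derivatives goes back to \cite{BC,Ts}. The series $q$ below and its functional equation come from \cite{LSY}. Their combination with Thurston's contraction principle \cite{DH} is due to Levin \cite{L1}, and was carried over to rational maps, including the case of a non-recurrent critical point, by P.~Makienko \cite{Mak}. Our version is short because it concerns one critical point of a generic map. We can then test explicit perturbations and finish by looking at the zeros of $q$, with no need for critical value coordinates, rational approximation or a discussion of Latt\`es maps.

\section{Notation and outline of the proof}

Given a marked chart, we translate it so that $a_0=0$ and put
\[
\xi_n(a)=f_a^{n+1}(c(a)),\qquad n\geq0 .
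\]
Thus $\xi_0(a)$ is a critical value and $\xi_{n+1}(a)=f_a(\xi_n(a))$. We write $B(a,r)$ for open Euclidean balls of parameters, $dA$ for area in $\C$, and $\|\cdot\|$ for norms of derivatives taken with the spherical metric on $\Chat$. The proof concerns the growth rate
\[
\gamma=\limsup_{n\to\infty}\|D\xi_n(0)\|^{1/n}.
\]
It does not change when the whole family is conjugated by a fixed M\"obius transformation, so we may choose the coordinate on $\Chat$ separately in each argument.

In Section~\ref{sec:exp} we find a critical point with non-dense orbit for which $\gamma>1$. In Section~\ref{sec:dens} we show that $\gamma\leq1$ at every density point of $E(V,U)$.

\section{Expansion}\label{sec:exp}

A compact set $\Lambda$ with $f(\Lambda)\subset\Lambda$ is \emph{hyperbolic} if $\|Df^n(z)\|\geq C\lambda^n$ for some $C>0$, $\lambda>1$ and all $z\in\Lambda$, $n\geq0$. The map $f$ is hyperbolic precisely when $J(f)$ is a hyperbolic set. A point $z$ is \emph{recurrent} if $z\in\omega(z)$.

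\begin{Thm}[Ma\~n\'e \cite{Man}; see also \cite{ST}]\label{mane}
Let $f\in\Rat_d$ and let $\Lambda\subset J(f)$ be compact with $f(\Lambda)\subset\Lambda$. Suppose that $\Lambda$ contains no critical point and no parabolic periodic point, and is disjoint from $\omega(c)$ for every recurrent critical point $c$. Then $\Lambda$ is hyperbolic.
\end{Thm}

\subsection{Expansion along one critical orbit}

\begin{Lem}\label{orbit}
A generic semi-hyperbolic map $f$ has a critical point $c\in J(f)$ such that
\[
\Lambda=\overline{\{f^n(c):n\geq1\}}
\]
is hyperbolic and contains no critical point.
\end{Lem}

\begin{proof}
First, $f$ has no recurrent critical point. In $J(f)$ this holds by definition. A recurrent critical point outside $J(f)$ would lie in a periodic Fatou component, which cannot be a rotation domain since those contain no critical points. By the classification of periodic components \cite[\S16]{Mil} its orbit would converge to a cycle. Being recurrent it would then be periodic, contrary to genericity.

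Since $f$ is not hyperbolic, Theorem~\ref{mane} shows that $J(f)$ contains a critical point. As in \cite{A3}, we choose a minimal one: let $c\in\Crit(f)\cap J(f)$ be such that $\omega(c)$ contains as few critical points as possible. Then $\omega(c)$ contains none, because a critical point $\tilde c\in\omega(c)$ would lie in $J(f)$ and satisfy $\omega(\tilde c)\subset\omega(c)\setminus\{\tilde c\}$. By genericity the points $f^n(c)$, $n\geq 1$, are not critical either. So $\Lambda\cap\Crit(f)=\emptyset$, and Theorem~\ref{mane} applies to $\Lambda$.
\end{proof}

\subsection{Transversality}

\begin{Prop}\label{trans}
Let $f$ be generic and let $c$ satisfy the conclusion of Lemma~\ref{orbit}. Then $\gamma>1$ in every marked chart with $(f_0,c(0))=(f,c)$.
\end{Prop}

\begin{proof}
Choose the coordinate so that $\infty$ lies neither in the proper closed subset $\Lambda$ of $\Chat$ nor in the countable set $\bigcup_{n\geq0}f^{-n}(\Crit(f))$. Then $f$ has no pole on $\Lambda\cup\{c\}$. Put
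\[
v_n=f^{n+1}(c),\qquad D_n=(f^n)'(v_0),\qquad n\geq 0.
\]
Since $\Lambda\subset\C$ is compact and hyperbolic, $|D_n|\geq C\lambda^n$ with $C>0$, $\lambda>1$.

Write $f=P/Q$ in lowest terms, so that $f'=W/Q^2$ with $W=P'Q-PQ'$. Let
\[
T=\{S/Q^2: S \text{ is a polynomial of degree at most } 2d\}.
\]
On pairs of polynomials of degree at most $d$, the linear map $(P_1,Q_1)\mapsto (P_1Q-PQ_1)/Q^2$ has kernel $\C\cdot(P,Q)$, so by counting dimensions its image is $T$. Hence every $u\in T$ is the $t$-derivative at $t=0$ of a curve $f_{a(t)}=(P+tP_1)/(Q+tQ_1)$ in the chart. The numbers $x_n=D\xi_n(0)\,a'(0)$ satisfy $x_0=u(c)$ and $x_{n+1}=f'(v_n)x_n+u(v_n)$, by the chain rule. Therefore
\[
\lim_{n\to\infty}\frac{x_n}{D_n}=L(u),\qquad\text{where}\quad
L(u)=u(c)+\sum_{n\geq0}\frac{u(v_n)}{D_{n+1}} .
\]
If $L(u)\neq0$ for some $u\in T$, then $\gamma\geq\lambda$ and we are done. So assume that $L$ vanishes on $T$.

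The formula for $L(u)$ makes sense for every rational function $u$ without poles on $\Lambda\cup\{c\}$. For a rational function $g$ with no pole on $\Lambda$ and at most a simple pole at $c$, put $M(g)=\sum_{n\geq0}g(v_n)/D_n$. Since $D_0=1$ and $D_{n+1}=f'(v_n)D_n$,
\begin{equation}\label{LM}
L(g\circ f)=M(g),\qquad L(f'g)=(f'g)(c)+M(g).
\end{equation}
Let $\Omega=\C\setminus\Lambda$, and note that $f^{-1}(\Omega)\subset\Omega\cup\{\infty\}$. With $g_w(z)=1/(w-z)$, define a holomorphic function on $\Omega$ by
\[
q(w)=M(g_w)=\sum_{n\geq0}\frac{1}{D_n(w-v_n)} .
\]
We derive three properties of $q$ and show that they are incompatible.

\smallskip
\emph{Step 1: the values of $q$ at critical points.}
Every critical point $\tilde c$ lies in $\Omega$ and is a root of $W$, so $f'g_{\tilde c}\in T$. By \eqref{LM}, $q(\tilde c)=-(f'g_{\tilde c})(c)$. This means that
\begin{equation}\label{values}
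q(c)=f''(c)\neq0,\qquad q(\tilde c)=0\quad\text{for } \tilde c\in\Crit(f)\setminus\{c\}.
\end{equation}

\smallskip
\emph{Step 2: $q$ is invariant.}
Let $w\in\Omega$ be different from $f(\infty)$ and from the critical values. Then $wQ-P$ has degree $d$. Its roots, the preimages $y$ of $w$, are simple and lie in $\Omega\setminus\Crit(f)$. Consider
\[
u=g_w\circ f-\sum_{f(y)=w}\frac{f'g_y}{f'(y)^2},
\qquad
Q^2u=\frac{Q^3}{wQ-P}-\sum_{f(y)=w}\frac{Wg_y}{f'(y)^2}.
\]
The only possible poles of $Q^2u$ in $\C$ are the points $y$. At such a point both $g_w\circ f$ and $f'g_y/f'(y)^2$ have principal part $g_y/f'(y)$, so the pole cancels. Thus $Q^2u$ is a polynomial. It is $O(|z|^{2d})$ at infinity, so $u\in T$. By \eqref{LM}, the equation $L(u)=0$ reads
\begin{equation}\label{inv}
q(w)=\sum_{f(y)=w}\frac{q(y)}{f'(y)^2}.
\end{equation}

\smallskip
\emph{Step 3: $q$ is integrable on $\Omega$.}
The functions $1$ and $f$ belong to $T$, so \eqref{LM} gives $M(1)=M(z)=0$. Uniformly for $z\in\Lambda$ we have $g_w(z)=1/w+z/w^2+O(|w|^{-3})$ as $w\to\infty$. Hence $q(w)=O(|w|^{-3})$. Moreover, the integral of $|q|$ over $\Omega\cap\{|w|<R\}$ is at most $2\pi R\sum_n|D_n|^{-1}$, which is finite.

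\smallskip
\emph{Step 4: the contradiction.}
By \eqref{inv} and a change of variables,
\[
\int_\Omega|q|\,dA\leq\int_\Omega\sum_{f(y)=w}\frac{|q(y)|}{|f'(y)|^2}\,dA(w)
=\int_{\C\cap f^{-1}(\Omega)}|q|\,dA\leq\int_\Omega|q|\,dA .
\]
These integrals are finite, so $|q(w)|=\sum_{f(y)=w}|q(y)|/|f'(y)|^2$ for almost every $w\in\Omega$. Keeping one term of the sum, we get
\begin{equation}\label{zeros}
|q(y)|\leq|f'(y)|^2\,|q(f(y))|
\end{equation}
for almost every $y$ in the open set $\C\cap f^{-1}(\Omega)$, and by continuity for every such $y$.

Since $f$ has $2d-2\geq2$ distinct critical points, we can take a critical point $\tilde c\neq c$. All its iterated preimages lie in $\Omega$, by the invariance of $\Lambda$ and the choice of $\infty$. By \eqref{values}, \eqref{zeros} and induction, $q$ vanishes at all of them. The iterated preimages of a point are dense in a set containing $J(f)$ unless that point is exceptional, and exceptional points are periodic \cite[\S4]{Mil}. By genericity $\tilde c$ is not periodic. So $c\in J(f)$ is a limit of zeros of $q$, and $q(c)=0$. This contradicts \eqref{values}.
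\end{proof}

\section{The density lemma}\label{sec:dens}

The next lemma assumes no expansion, and the marked point need not be a critical value.

\begin{Lem}\label{density}
Let $f_a$ be a holomorphic family of rational maps over a neighbourhood $V$ of $0\in\C^N$. Let $\xi_n:V\to\Chat$ be holomorphic maps with $\xi_{n+1}(a)=f_a(\xi_n(a))$, and let $U\subset\Chat$ be open and non-empty. If $0$ is a Lebesgue density point of
\[
E=\{a\in V:\xi_n(a)\notin U\text{ for all } n\geq0\},
\]
then $\limsup_{n\to\infty}\|D\xi_n(0)\|^{1/n}\leq1$.
\end{Lem}

\begin{proof}
Choose the coordinate so that $\Chat\setminus U$ lies in the closed unit disk. Then $|\xi_n|\leq1$ on $E$ for all $n$. As $E$ is closed in $V$, it contains $0$. Fix $\rho\in(0,1)$ such that $\overline{B(0,\rho)}\subset V$ and $|\xi_0|\leq2$ on $B(0,\rho)$. The map $(a,z)\mapsto f_a(z)$ is uniformly continuous on $\overline{B(0,\rho)}\times\Chat$ for the spherical metric. So there is $\eta\in(0,1)$ such that, for $a,b\in B(0,\rho)$ and $z,w\in\C$,
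\begin{equation}\label{cont}
|a-b|\leq\eta,\quad |z-w|\leq\eta,\quad |f_b(w)|\leq1
\quad\Longrightarrow\quad |f_a(z)|\leq2 .
\end{equation}

Let $\theta\in(0,1)$ and put $\varepsilon=(1-\theta)\eta/4$. A ball of radius $\varepsilon r$ inside $B(0,r)$ takes up the fixed fraction $\varepsilon^{2N}$ of its volume. Since $0$ is a density point, there is $r_0\in(0,\rho)$ such that for $r\leq r_0$ every such ball meets $E$. We claim that
\begin{equation}\label{bound}
|\xi_n|\leq2\quad\text{on } B(0,\theta^nr_0),\qquad n\geq0 .
\end{equation}

This holds for $n=0$. Assume it for $n$, put $r=\theta^nr_0$, and let $a\in B(0,\theta r)$. The ball $B(a,(1-\theta)r)$ lies in $B(0,r)$, so $|\xi_n-\xi_n(a)|\leq4$ on it. Pick $b\in E\cap B(a,\varepsilon r)$. The Schwarz lemma, on a complex line through $a$ and $b$, gives
\[
|\xi_n(b)-\xi_n(a)|\leq\frac{4|b-a|}{(1-\theta)r}\leq\eta .
\]
Also $|a-b|\leq\eta$, and $|f_b(\xi_n(b))|=|\xi_{n+1}(b)|\leq1$ because $b\in E$. Now \eqref{cont} yields $|\xi_{n+1}(a)|\leq2$, which proves \eqref{bound}.

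By \eqref{bound} and Cauchy's estimate, $\|D\xi_n(0)\|=O(\theta^{-n})$. The upper limit in the statement is therefore at most $1/\theta$, and we let $\theta\to1$.
\end{proof}

\section{Conclusion and proof of Theorem \ref{B}}

Let $f$ be generic and semi-hyperbolic, and take $c$ and $\Lambda$ from Lemma~\ref{orbit}. The orbit of $c$ is not dense, since $\Lambda$ is a proper closed subset of $\Chat$. In any marked chart $V$ with $(f_0,c(0))=(f,c)$ we have $\gamma>1$, by Proposition~\ref{trans}. By Lemma~\ref{density}, $0$ is not a density point of any $E(V,U)$. This proves Theorem~\ref{B}, and with it Theorem~\ref{A}. \qed

\begin{Rem}
Semi-hyperbolicity and Ma\~n\'e's theorem were used only in Lemma~\ref{orbit}. The rest of the argument shows that for almost every $f\in\Rat_d$ no critical value lies in a hyperbolic set, whatever the behaviour of the other critical points.
\end{Rem}

\end{document}
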